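\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GradAlg}{GradAlg}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

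\begin{document}
\title{Singularities of families of Artinian and\\ one-dimensional algebras in few variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\GradAlg^H(R)$ be the scheme of graded quotients with Hilbert
function $H$ of a polynomial ring $R$ in $n\geq 3$ variables. We extend
Kleppe's comparison of a graded algebra with its truncations: up to smooth
factors, the deformation space of any finitely generated graded $R$-module, or
of any chain of coherent sheaves on $\pp^{n-1}$, occurs on $\GradAlg^H(R)$ at an
Artinian quotient of the same ring $R$. We deduce that every singularity type of
finite type over $\zz$ occurs at reduced sets of points in $\pp^3$, and at
Artinian Gorenstein quotients in four variables. In three variables every
singularity type occurs at an Artinian quotient up to a nilpotent thickening. In
each of these three statements the number of variables is the least possible.

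\medskip
\noindent {\bf AMS Subject Classification.} 14C05, 13D10, 14B07, 13H10, 13D02.

\noindent {\bf Keywords.} Artinian algebra, Gorenstein algebra, postulation
Hilbert scheme, Murphy's law, Bourbaki sequence, nested Hilbert scheme.
\end{abstract}

\section{Introduction}

The aim of this paper is to find out which singularities the scheme
$\GradAlg^H(R)$ has at Artinian and one-dimensional quotients of
$R=k[x_1,\dots,x_n]$, where $k$ is algebraically closed and $n$ is small.

The main theorems of Kleppe's paper \cite[Thms.~1 and 3]{K07} compare
$\GradAlg$ at a quotient $B$ of $R$ with $\GradAlg$ at an Artinian or
one-dimensional truncation $A$ of $B$. They relate the two dimensions and show
that $A$ is unobstructed if and only if $B$ is. Starting from obstructed curves,
Kleppe obtains in this way obstructed sets of points and obstructed Gorenstein
algebras. Erman \cite{Er} combined truncation with Vakil's theorem \cite{Va} to
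show that \emph{every} singularity type occurs at some Artinian quotient
(``Murphy's law''), if $n$ is allowed to vary. Jelisiejew \cite[Thm.~5.1]{J19}
showed that in equal characteristic $n=5$ suffices, and this is the best bound
we know of in the literature. See also \cite{FPS} for a global form of the
truncation theorem, \cite{J20} for ungraded algebras in $16$ variables, and
\cite{Sc} for torus fixed loci of Quot schemes of ${\mathbb A}^4$.

These truncation theorems need as input a quotient of $R$ whose deformations are
already understood. Our first result removes this restriction without adding
variables. We write $\Def$ for the functor of (graded) deformations and $\sim$
for smooth equivalence; see the Preliminaries. A \emph{chain} is a finite
sequence $\sF_1\to\dots\to\sF_r$ of arbitrary morphisms of coherent sheaves.

\begin{theorem}\label{transfer}
Let $n\geq 3$, and let $E$ be a finitely generated graded $R$-module or a chain
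on $\pp^{n-1}$. Then $\Def(E)\sim\Def(A)$ for some graded Artinian quotient $A$
of $R$. If $n\geq 4$, we can choose a quotient $A$ with $\Def(E)\sim\Def(A)$ of
each of the following kinds:

(a) the coordinate ring of a finite reduced set of points in $\pp^{n-1}$;

(b) an Artinian Gorenstein algebra;

(c) for $n=4$, the coordinate ring of a smooth connected curve in $\pp^3$.
\end{theorem}

Chains are flexible enough to encode configurations of points and hyperplanes.
In Section 3 this gives the following, in mixed as well as equal characteristic.

\begin{theorem}\label{four}
Let $n\geq 4$, let $Y$ be a scheme of finite type over $\zz$ and let
$y\in Y(k)$. Then there are quotients $A$ of $R$ of each of the kinds (a), (b)
and, if $n=4$, (c), such that $\Def(A)\sim\Def(Y,y)$.
\end{theorem}

For $n\leq 3$ the scheme $\GradAlg^H(R)$ is smooth at all quotients of the kinds
(a) and (b); see \cite{Go}, \cite{K98} and the summaries in \cite{K07}. So the
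range $n\geq 4$ is optimal for both. For $n\leq 2$ it is smooth at every Artinian
quotient (\cite{Ia}, \cite{K07}). This leaves the Artinian quotients in three
variables, which are the subject of Section 4.

\begin{theorem}\label{three}
Let $n=3$, let $Y$ be a scheme of finite type over $\zz$ and let $y\in Y(k)$.
There is a graded Artinian quotient $A$ of $R$ such that the complete local ring
$O$ of the $k$-scheme $\GradAlg^{H_A}(R)$ at $(A)$ satisfies
$$O[[t_1,\dots,t_a]]/{\mathfrak n}\ \simeq\
\widehat{\sO}_{Y_k,y}[[s_1,\dots,s_b]]$$
for some $a$, $b$ and some nilpotent ideal ${\mathfrak n}$. If $k$ has
characteristic $p>0$ and $p=0$ on $Y$, we may moreover assume that $p$ is
nilpotent in the ring which prorepresents $\Def(A)$ over the Witt vectors.
\end{theorem}

The classical parameter space of graded algebras is $\GradAlg^H(R)$ with its
reduced structure. For this space we get a complete answer.

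\begin{corollary}\label{reduced}
(i) Every reduced singularity $((Y_k)_{red},y)$, with $Y$ of finite type over
$\zz$, occurs up to smooth equivalence on some $\GradAlg^H(R)_{red}$ at an
Artinian quotient if and only if $n\geq 3$.

(ii) For $n=3$ some of the schemes $\GradAlg^H(R)$ are non-reduced at Artinian
quotients. If $k$ has positive characteristic, there are graded Artinian
quotients of $k[x_1,x_2,x_3]$ which have no flat graded lifting to a complete
Noetherian local domain of characteristic zero with residue field $k$.
\end{corollary}

We do not know whether one can take ${\mathfrak n}=0$ in Theorem~\ref{three}; see
Remark~\ref{open}.

Several ideas below are borrowed. As in \cite{Va} and \cite{Sc}, the
singularities come from Mn\"ev's theorem, which we use in the form proved by Lee
and Vakil \cite{LV}. The passage from a module to an ideal is Rao's construction
\cite{Ra}; for space curves with constant cohomology its deformation theory is
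due to Martin-Deschamps and Perrin \cite{MP}. The passages from an ideal to points
and from points to Gorenstein algebras follow \cite{K07}, \cite{K06} and
\cite{IK}. We reprove the cases we need, because we work in mixed characteristic.
Encoding one sheaf by finitely many of its spaces of sections is classical, cf.\
\cite{AK}. Finally, Ryan and Taylor \cite{RT} found extra components of nested
Hilbert schemes of the plane by counting punctual flags, and
Lemma~\ref{flags} builds on that idea.

\subsection{Preliminaries}

Let $\Lambda=k$ in characteristic zero, and let $\Lambda$ be the ring of Witt
vectors of $k$ otherwise. Throughout, $T$ is an Artinian local $\Lambda$-algebra
with residue field $k$, and $T'\to T$ is a surjection with kernel isomorphic to
$k$. We put $R_T=T[x_1,\dots,x_n]$ and $\pp=\pp^{n-1}$. Modules are finitely
generated and graded, and their morphisms have degree zero.

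If $E$ is a module, a coherent sheaf or a finite diagram of such, $\Def(E)(T)$ is
the set of isomorphism classes of $T$-flat deformations $E_T$ of $E$. A
deformation of a cyclic module $A=R/I$ is determined by its annihilator, so
$\Def(A)$ is prorepresented by the complete local ring of $\GradAlg^{H_A}(R)$,
taken over $\Lambda$, at $(A)$. For $y\in Y(k)$, the functor $\Def(Y,y)$ is the
one prorepresented by the complete local ring of $Y_\Lambda$ at $y$.

All these functors have hulls, by Schlessinger's criterion. Two of them are
\emph{smoothly equivalent} if they are joined by a zigzag of smooth morphisms.
Their hulls then become isomorphic after adjoining power series variables to
both.

We use the following standard facts, for modules and for sheaves.

\begin{itemize}
\item[(F1)] If a morphism between $T$-flat objects is injective (resp.\
surjective) on the closed fiber, then it is injective with flat cokernel (resp.\
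surjective with flat kernel).
\item[(F2)] Let $M_{T'}$, $N_{T'}$ deform $M$, $N$. If $\Ext^{i+1}(M,N)_0=0$, then
$\Ext^i(M_{T'},N_{T'})_0\to\Ext^i(M_T,N_T)_0$ is surjective. If
$\Ext^i(M,N)_0=0$, then $\Ext^i(M_T,N_T)_0=0$.
\end{itemize}

A \emph{configuration} $C$ in a projective space over $k$ is a finite list of
distinct points and distinct hyperplanes. Let $\Inc(C)$ be the functor of those
deformations of the points and hyperplanes which preserve all incidences of $C$.

\begin{theorem}[Mn\"ev--Sturmfels, Lee--Vakil]\label{mnev}
For every $Y$ of finite type over $\zz$ and every $y\in Y(k)$ there is a
configuration $C$ in $\pp^2$ with $\Inc(C)\sim\Def(Y,y)$.
\end{theorem}

Indeed, \cite[\S\S 1--2]{LV} constructs a smooth morphism from an incidence
scheme of points and lines to $Y$ whose image contains any prescribed point.
Hence $y$ lifts to a $k$-point $C$. In \cite{LV} four of the points are fixed as a
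projective frame; letting them move adds the smooth factor $\PGL_3$.

\section{From chains and modules to $R$-quotients}

In this section we prove Theorem~\ref{transfer}. We begin with truncation. For a
module $M$ put $M^{\leq d}=M/M_{>d}$.

\begin{lemma}\label{trunc}
Let $P_2\to P_1\to P_0\to M\to 0$ be exact, with each $P_i$ free and generated in
degrees $\leq d$.

(i) The functor $M_T\mapsto M_T^{\leq d}$ is an equivalence between the
deformations of $M$ and those of $M^{\leq d}$.

(ii) Suppose $M=B=R/I$ and $P_0=R$, and let $A$ be a quotient of $B$ with
$A_v=B_v$ for $v\leq d$. Then every deformation $A_T$ is a quotient of a unique
deformation $B_T$. This defines a morphism $\rho:\Def(A)\to\Def(B)$.
\end{lemma}

\begin{proof}
(i) Let $N_T$ deform $M^{\leq d}$. Lift $P_0\to M^{\leq d}$ to a surjection
$P_{0,T}\to N_T$, with flat kernel $K_T$, and lift $P_1\to P_0$ to a map
$P_{1,T}\to K_T$. In degrees $\leq d$ this map is surjective, so in these degrees
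its kernel surjects onto $\ker(P_1\to P_0)$. Thus the relations given by the
generators of $P_2$ lift. By the relation criterion for flatness, the cokernel
$M_T$ of $P_{1,T}\to P_{0,T}$ is a deformation of $M$, and $M_T^{\leq d}=N_T$.

Every deformation $M_T$ has a presentation lifting $P_1\to P_0$, hence one in
degrees $\leq d$. Therefore
\begin{equation}\label{hom}
\Hom(M_T,L)_0=\Hom(M_T,L^{\leq d})_0
\end{equation}
for every $R_T$-module $L$, and the functor is fully faithful.

(ii) Apply (i) to $A_T^{\leq d}$. The ideal of $B_T$ is generated in degrees
$\leq d$, where it coincides with the ideal of $A_T$.
\end{proof}

\begin{proposition}\label{chains}
For every chain $\sF_\bullet=(\sF_1\to\dots\to\sF_r)$ on $\pp$ there is an
$R$-module $M$ of finite length with $\Def(M)\simeq\Def(\sF_\bullet)$.
\end{proposition}

\begin{proof}
Choose $a$ such that all $\sF_i$ are $a$-regular, and put $a_i=a+3(i-1)$. For
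$b\geq a$ the module $\bigoplus_{v\geq b}\HH^0(\sF_i(v))$ is generated in degree
$b$ and has a linear resolution. Call it $\Gamma_i$ when $b=a_i$. Define
$$M_v=\HH^0(\sF_i(v))\quad\text{for } a_i\leq v\leq a_i+2,\ 1\leq i\leq r,$$
and $M_v=0$ otherwise. A linear form acts by multiplication, followed by
$\sF_i\to\sF_{i+1}$ when it passes from degree $a_i+2$ to degree $a_{i+1}$. The
higher cohomology of these twists vanishes, so the same definition turns a
deformation of $\sF_\bullet$ into a deformation of $M$.

Conversely, let $M_T$ be given. Its subquotient in the degrees $a_i,a_i+1,a_i+2$
deforms $\Gamma_i^{\leq a_i+2}$. By Lemma~\ref{trunc} it extends uniquely to a
deformation $\Gamma_{i,T}$ of $\Gamma_i$, and \eqref{hom} gives a canonical map
$\Gamma_{i,T}\to(M_T)_{\geq a_i}$. For $i<r$ this induces
$$(\Gamma_{i,T})_{\geq a_{i+1}}\longrightarrow
\bigl((M_T)_{\geq a_{i+1}}\bigr)^{\leq a_{i+1}+2}
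=\Gamma_{i+1,T}^{\leq a_{i+1}+2}.$$
The source deforms a module with a linear resolution starting in degree
$a_{i+1}$. So by \eqref{hom} the map lifts uniquely to $\Gamma_{i+1,T}$.
Sheafifying, we obtain a deformation of $\sF_\bullet$. The natural map
$\Gamma_{i,T}\to\bigoplus_{v\geq a_i}\HH^0(\widetilde\Gamma_{i,T}(v))$ is
bijective by (F1), so the two constructions are mutually inverse.
\end{proof}

\begin{proposition}\label{bourbaki}
Let $n\geq 3$ and let $M\neq 0$ have finite length. There is a homogeneous ideal
$I\subset R$ with $\Def(R/I)\sim\Def(M)$. If $n\geq 4$, we can take for $I$ the
saturated ideal of a non-empty reduced subscheme $W\subset\pp$ of codimension
two, and if $n=4$ we can take $W$ smooth and connected.
\end{proposition}

\begin{proof}
\emph{Step 1: syzygies.} Consider an exact sequence $0\to K\to P\to L\to 0$ with
$P$ free, and the functor of its deformations. This functor is smooth over
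$\Def(L)$, because a surjection from a free module lifts. If $\Ext^1(K,P)=0$, it
is also smooth over $\Def(K)$, because the inclusion lifts by (F2) and has flat
cokernel by (F1).

Put $q=1$ if $n=3$ and $q=2$ if $n\geq 4$. Let $N$ be a $q$-th syzygy module of
$M$, with a free summand added if necessary so that its rank $r$ is at least $2$.
We have $\Ext^{i+1}(M,R)=0$ for $i\leq q$, since $q+1<n$. So the preceding
paragraph applies $q$ times and gives $\Def(N)\sim\Def(M)$. The sheaf
$\widetilde N$ is locally free, $\HH^i_\mm(N)=0$ for $i<q$, and
$\HH^q_\mm(N)\simeq M$. Here $\mm=(x_1,\dots,x_n)$.

\emph{Step 2: a Bourbaki sequence.} Choose $e$ so large that $\widetilde N(e-1)$
is globally generated, $N_e=\HH^0(\widetilde N(e))$, and
$\Ext^{q+2}(M,R)_{-e}=0$. Let $G=R(-e)^{r-1}$ and take a general map $G\to N$.
The sections of $\widetilde N(e)$ generate its first order jets, so in any
characteristic this map is transverse to the stratification by rank. Its
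degeneracy locus $W$ is therefore empty or Cohen--Macaulay of codimension $2$, and
it is smooth outside a set of codimension $6$ in $\pp$. In particular $W$ is
reduced. By Hilbert--Burch the cokernel sheaf is $\sI_W(c)$, where
$c=(r-1)e+c_1(\widetilde N)$. Since $\HH^0_\mm(N/G)=0$, we get an exact sequence
\begin{equation}\label{bseq}
0\to G\to N\to I(c)\to 0
\end{equation}
with $I$ an ideal defining $W$.

If $n\geq 4$, then \eqref{bseq} gives $\HH^1_\mm(I)=0$ and
$\HH^2_\mm(I(c))\simeq M$. So $I$ is saturated and $W\neq\emptyset$. Moreover
$\HH^1(\sI_W)=M_{-c}=0$ for large $e$, so $W$ is connected. For $n=4$ it is a
smooth curve.

The functor of deformations of \eqref{bseq} is smooth over $\Def(N)$, because $G$
is free. It is smooth over $\Def(I)$ as well. Indeed the extension class lifts by
(F2), since
$$\Ext^2(I(c),G)_0\hookrightarrow\Ext^2(N,G)_0=\Ext^{q+2}(M,G)_0=0 .$$
Hence $\Def(I)\sim\Def(M)$, where $I$ is deformed as a module.

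\emph{Step 3: $\Def(R/I)\to\Def(I)$ is smooth.} Let $I_T\subset R_T$ have flat
quotient, and let $I_{T'}$ be a module lifting $I_T$. On $U=\pp\setminus W$ the
sheaf $\widetilde I_{T'}$ is invertible. It is thus isomorphic to the determinant
of a finite free resolution of $I_{T'}$, which is some $\sO(m)$. As $W$ has
codimension at least $2$, the closed fiber shows that $m=0$. For the same reason
$\bigoplus_v\HH^0(U_{T'},\sO(v))=R_{T'}$. A trivialization on $U$ therefore gives
a map $I_{T'}\to R_{T'}$. Over $T$ it differs from the given inclusion by a unit
of $\HH^0(U_T,\sO)=T$. After rescaling it lifts that inclusion, and by (F1) it is
injective with flat cokernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
By Lemma~\ref{trunc} or Proposition~\ref{chains} we may assume that $E$ is a
module of finite length, and we replace it by $k$ if it is zero.
Proposition~\ref{bourbaki} gives $B=R/I$ with $\Def(B)\sim\Def(E)$. This proves
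(c). Choose $d$ for $B$ as in Lemma~\ref{trunc}. Then $A=B^{\leq d}$ proves the
first assertion.

(a) Let $n\geq 4$ and $s=\dim B_d$. Since $B$ is reduced and the smooth points of
$W$ are dense, there is a set $X$ of $s$ smooth points of $W$ such that
$B_d\to\HH^0(\sO_X(d))$ is bijective. Multiplication by a general linear form
shows that $B_v\to\HH^0(\sO_X(v))$ is injective for $v\leq d$ and surjective for
$v\geq d$. Lemma~\ref{trunc}(ii) applies to the coordinate ring $A$ of $X$, and we
claim that $\rho$ is smooth.

Let $A_T$ be given, with a lifting $B_{T'}$ of $\rho(A_T)$. Then $X_T=\Proj A_T$
consists of $s$ disjoint sections of $\Proj B_T$. The scheme $\Proj B_{T'}$ is
smooth over $T'$ along $X$, so these sections lift to some $X_{T'}$. Let $A_{T'}$
be the image of $B_{T'}$ in $\bigoplus_v\HH^0(\sO_{X_{T'}}(v))$. By (F1) its
degree $v$ part is $B_{T',v}$ for $v\leq d$ and $\HH^0(\sO_{X_{T'}}(v))$ for
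$v\geq d$, so it is flat. It lifts $A_T$, because $A_T$ embeds in
$\bigoplus_v\HH^0(\sO_{X_T}(v))$, again by (F1).

(b) Now let $B$ denote the coordinate ring of $s$ points found in (a). Choose $d$
for this $B$ as in Lemma~\ref{trunc}, and so large that $\dim B_v=s$ for
$v\geq d$. Fixing coordinate vectors of the points embeds each $B_v$ in $k^s$.
Let $\lambda:B_{2d}=k^s\to k$ be the sum of the coordinates. The maps
$$\mu_v:B_v\to(B_{2d-v})^*,\qquad b\mapsto\lambda(b\,\cdot\,-),$$
are injective for $v\leq d$ and, by transposition, surjective for $v\geq d$.
Their images form an Artinian Gorenstein quotient $A$ of $B$ with $A_v=B_v$ for
$v\leq d$. We claim again that $\rho$ is smooth.

Given $A_T$, put $B_T=\rho(A_T)$. A generator of $A_{T,2d}$ defines a lifting
$\lambda_T:B_{T,2d}\to T$ of $\lambda$. The pairings
$A_{T,v}\times A_{T,2d-v}\to A_{T,2d}$ are perfect, since they are so on the
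closed fiber. Hence $A_T$ is obtained from $\lambda_T$ by the construction above.
Given $B_{T'}$, lift $\lambda_T$ arbitrarily. By (F1) each resulting $\mu_v$ is
split injective or surjective, so the images form a flat lifting of $A_T$.
\end{proof}

\section{Families of points and of Gorenstein quotients}

By Theorem~\ref{transfer}, Theorem~\ref{four} will follow once we realize each
incidence functor by a chain.

\begin{proposition}\label{hyper}
Let $C$ be a configuration in $\pp^{n-1}$, $n\geq 4$. There is a chain
$\sF_\bullet$ with a smooth morphism $\Def(\sF_\bullet)\to\Inc(C)$.
\end{proposition}

\begin{proof}
Let $H_1,\dots,H_r$ be the hyperplanes of $C$ and $Q$ its set of points. Put
$$\sE_j=\sO_{H_j}(2j),\qquad \sF_j=\sE_1\oplus\dots\oplus\sE_j\ \ (j\leq r),
\qquad \sF_{r+1}=\bigoplus_{q\in Q}\sO_q .$$
The maps $\sF_{j-1}\to\sF_j$, $j\leq r$, are the inclusions. The component
$\sE_j\to\sO_q$ of the last map is chosen non-zero whenever $q\in H_j$.

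Since $\dim H_i\geq 2$, we have $\HH^1(\sO_{H_i}(v))=0$ for all $v$. For $i<j$ the
resolution $0\to\sO(2j-1)\to\sO(2j)\to\sE_j\to 0$ gives an exact sequence
$$\HH^0(\sO_{H_i}(2i-2j+1))\to\Ext^1(\sE_j,\sE_i)\to\HH^1(\sO_{H_i}(2i-2j)).$$
Therefore
\begin{equation}\label{split}
\Ext^1(\sE_j,\sE_i)=0\qquad\text{for } i<j .
\end{equation}

Consider a deformation of the chain. By (F1) the maps $\sF_{j-1,T}\to\sF_{j,T}$,
$j\leq r$, are injective, and their cokernels $\sE_{j,T}$ deform $\sE_j$. The
generator of $\sE_j$ lifts, because $\HH^1(\sO_{H_j})=0$, and the kernel of
$\sO(2j)\to\sE_{j,T}$ deforms $\sO(2j-1)$. So $\sE_{j,T}=\sO_{H_{j,T}}(2j)$ for a
unique hyperplane $H_{j,T}$ over $T$. By \eqref{split} and (F2) the filtration
splits:
$$\sF_{j,T}=\sE_{1,T}\oplus\dots\oplus\sE_{j,T}\qquad(j\leq r).$$
Also $\sF_{r+1,T}=\bigoplus\sO_{q_T}$ for unique points $q_T$ over $T$. If
$q\in H_j$, the component $\sE_{j,T}\to\sO_{q_T}$ is surjective, so $q_T$ lies on
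$H_{j,T}$ scheme-theoretically. This defines $\Def(\sF_\bullet)\to\Inc(C)$.

Given a lifting of the configuration to $T'$, the same direct sums lift the
sheaves and the inclusions. The module $\Hom(\sE_{j,T'},\sO_{q_{T'}})$ is free of
rank one if $q\in H_j$ and zero otherwise, and likewise over $T$. So the last map
lifts too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Let $C$ be a configuration in $\pp^m$. Choose $o\in\pp^{m+1}\setminus\pp^m$, and
let $C'$ consist of $o$, the points of $C$, and the cones with vertex $o$ over the
hyperplanes of $C$. The point $o$ can be moved freely by projective
transformations, and projection from $o$ is smooth away from $o$. Hence
$\Inc(C')\sim\Inc(C)$. Starting from Theorem~\ref{mnev} we thus find $C$ in
$\pp^{n-1}$ with $\Inc(C)\sim\Def(Y,y)$. Now apply Proposition~\ref{hyper} and
Theorem~\ref{transfer}.
\end{proof}

\begin{remark}
For distinct lines $l$, $l'$ in $\pp^2$ we have
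$\Ext^1(\sO_l(a),\sO_{l'}(b))=k$ for all $a$ and $b$. So no choice of twists gives
\eqref{split} when $n=3$. This is as it must be for the Gorenstein conclusion,
but for general Artinian quotients it only means that we need another way of
forcing lines to stay concurrent.
\end{remark}

\section{Families of Artinian quotients in three variables}

Let $\Fl_m$ be the projective $\Lambda$-scheme of flags
$Z_1\subset\dots\subset Z_m\subset\pp^2$, where $Z_i$ has length $i$. We first
find flags whose support cannot split under deformation.

\begin{lemma}\label{flags}
For every integer $c\geq 2$ there are integers $m$ and $N>c$, and an open
subscheme $U\subset\Fl_m$ whose set of $k$-points is non-empty and stable under
$\PGL_3(k)$, such that:

(i) at every geometric point of $U$ the scheme $Z_m$ is supported at $Z_1$;

(ii) at every $k$-point of $U$ the least integer $\nu$ with
$\sI_{Z_1}^\nu\subset\sI_{Z_m}$ is $N$;

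(iii) the morphism $(U_k)_{red}\to\pp^2_k$ given by $Z_1$ is smooth.
\end{lemma}

\begin{proof}
Let $\mm$ now be the ideal of a point of $\pp^2_k$. A choice of complete flags in
the spaces $\mm^i/\mm^{i+1}$, $0\leq i<a$, gives a point of $\Fl_m$ with
$m=a(a+1)/2$. These points form a family of dimension
$\sum_{i<a}i(i+1)/2=m(a-1)/3$. So there is a \emph{least} positive integer $m$
with $\dim(\Fl_m)_k>cm$, and we fix it. For $m'<m$ the closed fiber of $\Fl_{m'}$
has dimension at most $cm'$. By semicontinuity so has the generic fiber.

Suppose that at some geometric point of $\Fl_m$ the support of $Z_m$ has several
points, of multiplicities $m_1,\dots,m_t$. A deformation of the flag is the same
as a deformation of each of its $t$ local flags. Hence the fiber of $\Fl_m$ has
dimension at most $\sum cm_i=cm$ at this point.

Let $V$ be an irreducible component of $(\Fl_m)_k$ with $\dim V>cm$. Remove from
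$\Fl_m$ the other components of the closed fiber, and also all components of
$\Fl_m$ which do not contain $V$. What remains is an open set $U$ meeting $V$. If
a component of $\Fl_m$ contains $V$ and dominates $\Spec\Lambda$, then its generic
fiber has dimension at least $\dim V$, by flatness. So at every geometric point of
$U$ the fiber has dimension greater than $cm$. This proves (i).

Let $N$ be the largest value of the integer in (ii) on $U(k)$. The condition
$\sI_{Z_1}^{N-1}\subset\sI_{Z_m}$ is closed, so we may shrink $U$ until (ii)
holds. By Hilbert--Burch, an ideal of a two-dimensional regular local ring which
contains $\mm^N$ has at most $N+1$ minimal generators. Given $Z_i$, the scheme
$Z_{i+1}$ corresponds to a hyperplane in $\sI_{Z_i}/\mm\sI_{Z_i}$, so it varies in
dimension at most $N$. Thus
$$cm<\dim V\leq 2+(m-1)N,$$
and $N>c$ follows because $c\geq 2$.

The connected group $\PGL_3$ preserves $V$, and its Lie algebra spans the tangent
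spaces of $\pp^2$. So the equivariant map $V_{red}\to\pp^2_k$ is smooth on the
smooth locus of $V_{red}$, and after shrinking $U$ again (iii) holds. Finally
replace $U$ by the union of its translates under $\PGL_3(\Lambda)$.
\end{proof}

\begin{lemma}\label{lines}
In the situation of Lemma~\ref{flags}, let $l_1,\dots,l_r$ be lines through a
point $o\in\pp^2(k)$, with $2r\leq c$. There is a flag in $U(k)$ with $Z_1=o$ such
that, for general lines $l_{r+1},\dots,l_N$ through $o$, no sum of $N-1$ of the
lines $l_1,\dots,l_N$ contains $Z_m$.
\end{lemma}

\begin{proof}
Take affine coordinates centered at $o$, let $S$ be their polynomial ring, and
identify lines through $o$ with linear forms. Start with any flag in $U(k)$
supported at $o$, and let $J\subset S$ be the ideal of $Z_m$. By
Lemma~\ref{flags}(ii), $S_{N-1}\not\subset J$.

Put $g=l_1\cdots l_r$, and choose $\gamma\in{\rm GL}_2(k)$ such that $g$ and
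$\gamma(g)$ are coprime. Since $N-1\geq 2r-1$, we have
$$gS_{N-1-r}+\gamma(g)S_{N-1-r}=S_{N-1}.$$
After replacing the flag by its translate under $\gamma^{-1}$ if necessary, we may
thus assume $gS_{N-1-r}\not\subset J$. Then also $(g/l_j)S_{N-r}\not\subset J$ for
$j\leq r$. Every binary form is a product of linear forms. So for each $j\leq N$
the open condition $\prod_{i\neq j}l_i\notin J$ on $(l_{r+1},\dots,l_N)$ is
non-empty, and a general choice satisfies all $N$ conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
\emph{Step 1: the configuration.} Take $C$ as in Theorem~\ref{mnev}, with set of
points $Q$. Apply Lemma~\ref{flags} with $c$ at least twice the number of lines of
$C$. At each $q\in Q$, Lemma~\ref{lines} gives a flag $Z^q_\bullet\in U(k)$ and
new lines through $q$, which we choose distinct and missing the other points of
$Q$. Each new line is subject to a single incidence, so adding it does not change
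$\Inc(C)$ up to smooth equivalence.

Let $l_1,\dots,l_e$ be all the lines, old and new, and put $D=l_1+\dots+l_e$.
Exactly $N$ of them pass through each $q\in Q$; call their set of indices $L_q$.
Over $\Lambda$ define closed subschemes
\begin{align*}
\sY&=\{\,q\in l_i\ \text{ for all } q\in Q,\ i\in L_q\,\}
 &&\subset(\pp^{2\vee})^e\times(\pp^2)^Q,\\
\sX&=\{\,Z^q_m\subset l_1+\dots+l_e\ \text{ for all } q\in Q\,\}
 &&\subset(\pp^{2\vee})^e\times U^Q .
\end{align*}
Our data give a $k$-point $\eta$ of $\sY$ with $\Def(\sY,\eta)\sim\Def(Y,y)$. By
Lemma~\ref{flags}(ii) they also give a $k$-point $\xi$ of $\sX$. Let $\pi$ be the
morphism between the ambient spaces which replaces each flag by its first term.

\emph{Step 2: $\Def(\sX,\xi)\sim\Def(A)$ for an Artinian quotient $A$.}
Concatenate the flags $Z^q_\bullet$, adding one after the other, into a single
flag $W_1\subset\dots\subset W_\mu\subset D$. Their supports are disjoint, so
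deforming $W_\bullet$ is the same as deforming each $Z^q_\bullet$. Put
$D_i=l_{i+1}+\dots+l_e$ and $\sF_i=\ker(\sO_D\to\sO_{D_i})$, and consider the
chain
\begin{equation}\label{planechain}
\sF_1\hookrightarrow\dots\hookrightarrow\sF_e=\sO_D
\twoheadrightarrow\sO_{W_\mu}\twoheadrightarrow\dots\twoheadrightarrow\sO_{W_1}.
\end{equation}
In a deformation of \eqref{planechain} the injections and surjections persist, by
(F1). Write $\sL=\sF_{e,T}$ and $\sF_{0,T}=0$. The quotient $\sL/\sF_{i,T}$ is a
flat deformation of $\sO_{D_i}$. It is locally cyclic, and its annihilator is a
flat deformation of an invertible ideal. So it is a line bundle on a relative
Cartier divisor $D_{i,T}$. These divisors are nested, and $D_{i-1,T}-D_{i,T}$
deforms $l_i$, so it is a line $l_{i,T}$ over $T$. Thus $\sL$ is a line bundle on
$D_T=\sum l_{i,T}$, and $\sF_{i,T}$ is the kernel of its restriction to $D_{i,T}$.
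Similarly the remaining terms are the restrictions of $\sL$ to a flat flag
$W_{\bullet,T}$ in $D_T$.

Conversely, any such data define a deformation of \eqref{planechain}. So a
deformation of \eqref{planechain} is an element of $\Def(\sX,\xi)(T)$ together
with a line bundle on $D_T$ lifting $\sO_D$. Since $\HH^2(D,\sO_D)=0$, forgetting
the line bundle is smooth. Theorem~\ref{transfer} now provides $A$.

\emph{Step 3: near $\xi$, $\pi$ maps the geometric points of $\sX$ into $\sY$.}
Consider the following open conditions on $\sX$, for all $q\in Q$: the lines $l_i$
with $i\notin L_q$ miss $Z^q_1$, and no sum of $N-1$ of the lines $l_i$ with
$i\in L_q$ contains $Z^q_m$. They hold at $\xi$. Take a geometric point of $\sX$,
of any characteristic, which satisfies them. By Lemma~\ref{flags}(i), $Z^q_m$ is
supported at $Z^q_1$. It is therefore contained in the sum of those $l_i$,
$i\in L_q$, which pass through $Z^q_1$. By the second condition all $N$ of them
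do.

\emph{Step 4: conclusion.} Let
$$\sX'=\sY_k\times_{(\pp^2_k)^Q}\bigl((U_k)_{red}\bigr)^Q ,$$
a closed subscheme of $(\pp^{2\vee})^e\times U^Q$. By Lemma~\ref{flags}(iii) it is
smooth over $\sY_k$. The inclusion $\sI_{Z_1}^N\subset\sI_{Z_m}$ holds for the
universal flag over $(U_k)_{red}$. Indeed, it asks for the vanishing of certain
sections of a vector bundle on a reduced scheme, and these vanish at all
$k$-points. Over $\sX'$ the equations of the $N$ lines indexed by $L_q$ lie in
$\sI_{Z^q_1}$, so their product lies in $\sI_{Z^q_m}$. Hence $\sX'$ is a closed
subscheme of $\sX_k$.

By Step 3, $\sX'$ and $\sX_k$ have the same points near $\xi$. So
$\widehat\sO_{\sX',\xi}$ is the quotient of $\widehat\sO_{\sX_k,\xi}$ by a
nilpotent ideal, and it is a power series ring over $\widehat\sO_{\sY_k,\eta}$.
Together with Steps 1 and 2 this gives the asserted isomorphism.

If $p=0$ on $Y$, then $p=0$ on $\sY$ near $\eta$. By Step 3, $\sX$ has no points
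of characteristic zero near $\xi$. Hence $p$ is nilpotent in
$\widehat\sO_{\sX,\xi}$, and by Step 2 also in the ring prorepresenting $\Def(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{reduced}]
(i) Passing to the reduced ring commutes with adjoining power series variables,
and with completion of local rings of finite type over $k$. So the case $n=3$
follows from Theorem~\ref{three}, and the case $n\geq 4$ from Theorem~\ref{four}.
For $n\leq 2$ the scheme is smooth.

(ii) Take $Y=\Spec\zz[\epsilon]/(\epsilon^2)$. If $O$ were reduced, then
${\mathfrak n}=0$ and $Y_k$ would be reduced, which it is not. For the last
assertion take $Y=\Spec{\mathbb F}_p$. A lifting of $A$ would give a homomorphism
from a ring in which $p$ is nilpotent to a domain of characteristic zero.
\end{proof}

\begin{remark}\label{open}
Theorem~\ref{three} falls short of the full Murphy's law in two respects. We do
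not control the ideal ${\mathfrak n}$, and in mixed characteristic we prove only
its last assertion. Both losses come from the scheme $U$ of Lemma~\ref{flags}, of
which we understand only the reduced closed fiber. Components of nested Hilbert
schemes which parametrize punctual flags are known to be generically non-reduced
in closely related situations \cite{GGGL}. So a different construction is probably
needed to decide whether Theorem~\ref{four} holds for arbitrary Artinian quotients
when $n=3$. Our methods also say nothing about the existence of obstructed level
algebras of type $2$ in three variables, a question raised at the end of
\cite{K07}.
\end{remark}

\end{document}
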